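# Exact operator growth laws for non-local spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on short Ising chains has shown that non-local couplings steepen the initial rise of the Lanczos coefficients. We determine the growth law in the thermodynamic limit. For couplings $r^{-\alpha}$, the geometric mean of the first $n$ Lanczos coefficients is of order $n$ when $\alpha>1$, of order $n\ln n/\ln\ln n$ when $\alpha=1$, and of order $n^{2-\alpha}/\ln n$ when $1/2<\alpha<1$. It is of order $n^{3/2}/\ln n$ for the fast-scrambling Ising chain and for normalized couplings with $\alpha\le1/2$. In every superlinear case we find the exact leading constant for the moments and for the high-frequency spectral tail, and it does not depend on the magnetic fields. We also find the exact constant for the chaotic nearest-neighbour chain. All results are proved analytically.

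## I. Introduction

The Lanczos coefficients $b_n$ govern the motion of a Heisenberg operator along the Krylov chain. The operator growth hypothesis [1] predicts $b_n\propto n$ in generic local systems, and $b_n\propto n/\ln n$ in one dimension, where locality is more restrictive [2,3]. Rigorous work mostly concerns the moments $\mu_{2n}$ of the spectral measure. Factorial lower bounds are known for several two-dimensional models [3–5]. For the chaotic Ising chain, Cao [4] proved that $\mu_{2n}^{1/2n}$ lies between two multiples of $n/\ln n$ and left the constant open. Sirker [6] has resolved that lower bound by operator length.

Less is known without locality. Bhattacharya, Nath and Sahu [7] studied the fast scrambler of Ref. [8] and the power-law Ising chain on up to 13 sites. For the latter they fitted $b_n=\delta\,n/\ln n+c$ and found that $\delta$ rises as $\alpha$ falls. They concluded that early growth measures the degree of non-locality.

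Three other lines of work are close to ours. In permutation-symmetric models, Liu and Müller [9] observed $b_n\propto n^{3/2}$. Qi, Scaffidi and Cao [10] explained this by a saddle-point argument over large collective spins, which also gives $n^{3/2}/\ln n$ for the Lipkin–Meshkov–Glick model. For random couplings of zero mean, Ho, Protopopov and Abanin [11] proved that the disorder-averaged spectral tail of a chain is exponentially small for all $\alpha>1/2$. Finally, Ref. [12] shows that complex-time evolution in one dimension can have a finite radius of convergence once interactions decay more slowly than exponentially.

Here we solve the asymptotic growth problem for both non-local Ising models of Ref. [7]. We prove that

$$\mu_{2n}^{1/2n}\sim f(2n/e),\tag{1}$$

where $\sim$ means that the ratio tends to 1. The table gives $f$, together with the asymptotics of $\mathcal I(\Omega)$, defined so that $e^{-\mathcal I(\Omega)}$ is the spectral weight at frequencies beyond $\pm\Omega$.

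| Couplings | $f(x)$ | $\mathcal I(\Omega)\sim$ |
|---|---|---|
| nearest-neighbour, chaotic | $Wx/(4\ln x)$ | $4\Omega\ln\Omega/W$ |
| $Jr^{-\alpha}$, $\alpha>1$ | $\omega_\alpha x$ | $\Omega/\omega_\alpha$ |
| $Jr^{-1}$ | $2Jx\ln x/\ln\ln x$ | $\Omega\ln\ln\Omega/(2J\ln\Omega)$ |
| $Jr^{-\alpha}$, $\frac12<\alpha<1$ | $c_\alpha Jx^{2-\alpha}/\ln x$ | $(2-\alpha)\left[\frac{\Omega\ln\Omega}{(2-\alpha)c_\alpha J}\right]^{1/(2-\alpha)}$ |
| fast scrambler, or normalized $\alpha\le\frac12$ | $2\gamma x^{3/2}/\ln x$ | $\frac32\left[\frac{\Omega\ln\Omega}{3\gamma}\right]^{2/3}$ |

Here $W$ is the many-body bandwidth per site, $\gamma$ is the all-to-all strength, and $c_\alpha$ is given by an explicit integral. We show that the rate $\omega_\alpha$ exists and evaluate it in two limits. In all the non-local rows, $(b_1\cdots b_n)^{1/n}$ obeys the same law up to constant factors. To our knowledge, matching bounds in the superlinear regimes and the exact constants were not previously known.

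Section II sets up the formalism and treats the local chain. Section III treats the non-local models, and Section IV discusses the results. The appendices contain the path estimates, the proof for the local chain, and two further probes: the spectral tail and the Krylov wave function.

## II. Review and a result for local Hamiltonians

We consider an open chain of $N=2L+1$ sites $j=-L,\dots,L$, with

$$H=-\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j-g\sum_j\sigma^x_j-h\sum_j\sigma^z_j,\qquad \mathcal O=\sigma^z_0 .\tag{2}$$

We assume $J_{ij}=J_{ji}\ge0$, $J_{ii}=0$ and $g\ne0$. Conjugation by $\prod\sigma^z_j$ or $\prod\sigma^x_j$ lets us take $g>0$ and $h\ge0$. Positive constants $c,C$ may depend on the model parameters but not on $n$.

### A. Operator dynamics in the Krylov basis

Let $\mathcal L=[H,\cdot\,]$ and $(A|B)=2^{-N}\mathrm{Tr}\,A^\dagger B$. The spectral measure $\nu$ is the even probability measure with $(\mathcal O|e^{i\mathcal Lt}\mathcal O)=\int e^{i\omega t}d\nu$. Its orthonormal polynomials $P_n$ give the Krylov basis $P_n(\mathcal L)\mathcal O$, and their recurrence coefficients are the $b_n$. The Krylov wave function is $\phi_n(t)=i^{-n}\int P_ne^{i\omega t}d\nu$, and the K-complexity is $\sum_n n|\phi_n(t)|^2$.

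We write

$$\mu_{2n}=\|\mathcal L^n\mathcal O\|^2,\qquad m_n=\mu_{2n}^{1/2n},\qquad \bar b_n=(b_1\cdots b_n)^{1/n}.$$

Gram–Schmidt orthogonalization gives

$$\bar b_n^{\,n}=\min_P\|P\|_{L^2(\nu)},\tag{3}$$

where $P$ runs over monic polynomials of degree $n$. In particular $\bar b_n\le m_n$.

**Order of limits.** In all theorems $N\to\infty$ is taken first. In our models each moment is bounded uniformly in $N$, by Lemma 1 below. We let $\nu$ be any weak limit point of the finite-chain measures. Its moments are the limits of the finite-chain moments along the same subsequence. The results hold for every such limit point.

### B. Moments as sums over paths

We use the positivity found by Cao [4], in the following form. Put $U=\prod_j\sigma^z_j$. Replacing $H$ by $H'=-UHU$ leaves $\nu$ unchanged. Take the orthonormal basis

$$|A,B)=\prod_{j\in B}\sigma^z_j\prod_{i\in A}\sigma^x_i,\qquad \mathcal O=|\emptyset,\{0\}),$$

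and call the sites in $A$ *active*. Commuting the Pauli matrices shows that $M=\frac12[H',\cdot\,]$ is a sum of three kinds of moves:

- A **flip** at $i\in B$ sends $A$ to $A\triangle\{i\}$, with weight $g$.
- A **field move** at $i\in A$ sends $B$ to $B\triangle\{i\}$, with weight $h$.
- A **bond move** from $i\in A$ to $j\notin A$ sends $B$ to $B\triangle\{i,j\}$, with weight $J_{ij}$.

Thus $4^{-n}\mu_{2n}$ is the total weight of closed paths of length $2n$ starting at $\mathcal O$. All weights are nonnegative, so discarding paths gives lower bounds and relaxing constraints gives upper bounds.

We also identify $|A,B)$ with the function $\prod_{j\in B}s_j$ in the sector $A$, where the $s_j$ are independent uniform signs. An operator is then a family of functions $F_A(s)$, with squared norm $\sum_A\mathbb E|F_A|^2$. Field and bond moves together multiply $F_A$ by

$$E_A(s)=\sum_{i\in A}s_i\Big(h+\sum_{j\notin A}J_{ij}s_j\Big).\tag{4}$$

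A flip at $i$ changes the sector and applies $g\Delta_i$, where $\Delta_i$ takes the part odd in $s_i$. The map $\Delta_i$ is a contraction in every norm $\|F\|_p=(\mathbb E|F|^p)^{1/p}$, $p\ge1$.

Every closed path determines two trees. Let $S\ni0$ be the set of sites that it flips. A site $v\in S\setminus\{0\}$ begins and ends outside $A\cup B$. The first and last moves touching $v$ are therefore bond moves from an active site to $v$. We call them its *entry* and *exit* bonds.

An entry bond joins $v$ to a site that was first flipped before $v$ was. Hence the entry bonds form a spanning tree of $S$, and by time reversal so do the exit bonds. These $2(|S|-1)$ steps are distinct, because the inactive endpoint identifies $v$, and $v$ is flipped between its entry and its exit.

### C. The chaotic Ising chain

Let $J_{ij}=J\delta_{|i-j|,1}$ with $J>0$. Let $W_\ell$ be the difference between the largest and smallest energies of the open chain of $\ell$ sites. Cutting one bond gives $|W_{\ell+\ell'}-W_\ell-W_{\ell'}|\le2J$. Hence $W=\lim W_\ell/\ell$ exists and $|W_\ell-W\ell|\le2J$. Also $W\ge2h$.

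**Theorem 1.** *If $h>0$, then $m_n\sim Wn/(2e\ln n)$.*

The proof is in Appendix B. In the notation of Ref. [4], the theorem says $\omega_0=W/4$. That work placed $\omega_0$ between $h/2$ and $2\max(J,g,h)$.

## III. Non-local models and exact findings

The following picture motivates the estimates, but the proofs do not rely on it. A high moment is dominated by rare spin configurations that produce a large longitudinal field $\Lambda$ near the origin, much as large collective spins dominate in Ref. [10]. Flipping $k$ spins in this field produces the frequency $2k\Lambda$, with amplitude roughly $(g/\Lambda)^k$. The product $(2k\Lambda)^n(g/\Lambda)^k$ is largest at $k=n/\ln(\Lambda/g)$. This suggests $m_n\approx(2n/e)\Lambda/\ln(\Lambda/g)$.

Two lemmas make this precise. Both hold at finite $N$ and are proved in Appendix A. The first splits the couplings into an $\ell^1$ part and an $\ell^2$ part, as is usual for sums of random signs [13].

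**Lemma 1 (upper bound).** *Write $J_{ij}=J'_{ij}+J''_{ij}$ with symmetric nonnegative parts. Suppose that $\beta_2,\Lambda>0$ and that, for all $i$,*

$$\sum_jJ'_{ij}\le\beta_1,\qquad\sum_j(J''_{ij})^2\le\beta_2^2,\qquad h+\Big\|\sum_jJ_{ij}s_j\Big\|_{2n}\le\Lambda .$$

*Put $\Gamma=\beta_1+\sqrt n\,\beta_2$ and $\rho=\max(1,2\sqrt e\,\Gamma/\Lambda)$. Then*

$$m_n\le2n^{1+1/2n}(\Lambda+g)\sup_{0<x\le1}x\Big(\frac{e\rho g}{x^2\Lambda}\Big)^x.\tag{5}$$

As $y\to\infty$, we have $\sup_{0<x\le1}x^{1-2x}e^{-xy}\sim1/(ey)$. Indeed $x^{-2x}\to1$ uniformly for $x\le y^{-1/2}$, and larger $x$ contribute $O(e^{-\sqrt y})$. So if $n\to\infty$ and $\Lambda/g\to\infty$ with $\Gamma/\Lambda$ bounded, then

$$m_n\le(1+o(1))\,\frac{2n}{e}\,\frac{\Lambda}{\ln(\Lambda/g)}.\tag{6}$$

For the lower bounds, let $S\ni0$ be a set of $k$ sites. A *growth path* for $S$ has $2k-1$ steps. It first flips 0. For every other $v\in S$ it contains one bond move to $v$ and, later, one flip of $v$. Let $G(S)$ be the total weight of these paths, and define

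$$J_{Sj}=\sum_{i\in S}J_{ij},\qquad e_q(S)=\sum_{\substack{|R|=q\\R\cap S=\emptyset}}\ \prod_{j\in R}J_{Sj}^2 .$$

**Lemma 2 (lower bounds).** *Let $q=n-2k+1\ge0$, and let $P$ be any monic polynomial of degree $n$. With sums over $S\ni0$ of size $k$,*

$$4^{-n}\mu_{2n}\ge2^{-k}\sum_SG(S)^2\,\mathbb E\Big(kh+\sum_{j\notin S}J_{Sj}s_j\Big)^{2q},\tag{7}$$

$$4^{-n}\|P(\mathcal L)\mathcal O\|^2\ge2^{-k}(q!)^2\sum_SG(S)^2e_q(S).\tag{8}$$

Inequality (8) passes to the thermodynamic limit for each fixed $P$. By (3) it then bounds $\bar b_n$, with no regularity assumption on the $b_n$.

We estimate $G(S)$ by growing $S$ in generations. For $v\ge1$, let $n_v$ count the odd multiples of $2^{v-1}$ in $\{1,\dots,k-1\}$. Then

$$\sum_vn_v=k-1,\qquad\sum_vvn_v\le2(k-1),\qquad\prod_vn_v!\ge\frac{(k-1)!}{4^{k-1}}.\tag{9}$$

The second relation follows from $\sum_vvn_v=\sum_{u\ge0}\lfloor(k-1)/2^u\rfloor$. The third follows because the multinomial probability $(k-1)!\prod_v(2^{-vn_v}/n_v!)$ is at most 1.

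Partition $S\setminus\{0\}$ into sets $S_v$ of sizes $n_v$, and activate them in order of decreasing $v$. Within a generation, make all the bond moves in any order, and then all the flips in any order. The set $A_v$ of sites active before generation $v$ has $\lceil k/2^v\rceil$ elements, and

$$G(S)\ge g^k\prod_v\Big[(n_v!)^2\prod_{j\in S_v}\sum_{i\in A_v}J_{ij}\Big].\tag{10}$$

In both models this will give a bound of the form

$$\mathcal G_k(\lambda)=g^k\,((k-1)!)^2\,\lambda^{k-1}.$$

We record the final optimization once. Suppose $\Lambda_n\to\infty$ at most polynomially in $n$, and take $k=\lfloor n/\ln\Lambda_n\rfloor$. Suppose also that $\ln\lambda\sim\ln\Lambda_n$ and $\Lambda'\sim\theta\Lambda_n$ for some $\theta>0$. Since $k=o(n)$, Stirling's formula gives

$$2\Big[e^{-O(k)}\mathcal G_k(\lambda)(k\Lambda')^q\Big]^{1/n}\sim2k\Lambda'\Big(\frac{\lambda}{\Lambda'^2}\Big)^{k/n}\sim\theta\,\frac{2n}{e}\,\frac{\Lambda_n}{\ln\Lambda_n}.\tag{11}$$

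### A. Non-local transverse field Ising model

Let $J_0\ge0$, $\gamma>0$ and $0\le\alpha\le1/2$, and take

$$J_{ij}=J_0\delta_{|i-j|,1}+\frac{\gamma}{\kappa_N|i-j|^\alpha},\qquad\kappa_N^2\sim\sum_{0<|j|\le L}|j|^{-2\alpha}.\tag{12}$$

The case $\alpha=0$, $\kappa_N=\sqrt N$ is the fast scrambler of Refs. [7,8]. The case $J_0=0$ is the power-law chain with $\alpha\le1/2$. That chain must be normalized, since otherwise $b_2^2=4(h^2+\sum_jJ_{0j}^2)$ diverges with $N$.

**Theorem 2.** *For the couplings (12), any $g>0$ and any $h\ge0$,*

$$m_n\sim\frac{2\gamma\,(2n/e)^{3/2}}{\ln n},\qquad\Big(\frac1{\sqrt2}-o(1)\Big)m_n\le\bar b_n\le m_n .$$

*Proof.* **Upper bound.** Let $J'$ be the nearest-neighbour part. The sum $\sum_j|i-j|^{-2\alpha}$ is largest at $i=0$, so we can take $\beta_1=2J_0$ and $\beta_2\to\gamma$. Even moments of a sum of random signs are at most those of a Gaussian of the same variance. As $N\to\infty$, Lemma 1 therefore applies with

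$$\Lambda_n=h+2J_0+\gamma\,((2n-1)!!)^{1/2n}\sim\gamma\sqrt{2n/e}.$$

The ratio $\Gamma/\Lambda_n$ is bounded, and (6) gives the upper bound on $m_n$.

**Growth weight.** Fix $k$ and an integer $d\ge2$. Put $u_j=\gamma|j|^{-\alpha}/\kappa_N$ for $j\neq0$. As $N\to\infty$, we have $\sum u_j^2\to\gamma^2$ and $\max u_j\to0$. We use the elementary fact that, for nonnegative $x_j$ with bounded sum and $\max x_j\to0$,

$$\sum_{|R|=r}\prod_{j\in R}x_j=\frac{(\sum_jx_j)^r}{r!}+o(1).\tag{13}$$

For each of the finitely many $v$ with $n_v>0$, choose a shell $D_v$ of sites, defined by an interval of values of $|j|$, such that

$$\sum_{j\in D_v}u_j^2\to2^{-v}\gamma^2/d^2 .$$

Choose the shells consecutively, with larger $v$ nearer the origin, so that they fill a region $0<|j|\le r_0$. Keep only the sets $S$ with $S_v\subset D_v$.

If $i\in A_v$ and $j\in D_v$, then $|i-j|\le2|j|$, so $J_{ij}\ge u_j/2$. Equations (10) and (13), followed by (9) and $k^{k-1}\ge(k-1)!$, give

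$$\liminf_N\sum_SG(S)^2\ge g^{2k}\prod_v(n_v!)^3\Big(\frac{k^2\gamma^2}{2^{3v+2}d^2}\Big)^{n_v}\ge\mathcal G_k(\lambda)^2,\qquad\lambda=\frac{\gamma\sqrt k}{2^7d}.$$

**Field on $S$.** The shells carry total weight $\sum u_j^2\le\gamma^2/d^2$ for large $N$. Since $u_j$ does not increase with $|j|$, the region $|j|\le dr_0$ carries at most $\gamma^2/d$. Outside this region $J_{Sj}\ge ku_j/(1+1/d)$. By (13), uniformly over the sets $S$ that we kept,

$$e_q(S)\ge\frac{(k\gamma_d)^{2q}}{q!}-o(1),\qquad\gamma_d=\gamma\,\frac{\sqrt{1-1/d}}{1+1/d}.$$

Expand the expectation in (7), and keep the terms in which $q$ distinct signs each occur twice. This bounds it below by $(2q)!\,2^{-q}e_q(S)$. In the thermodynamic limit, (7) and (8) become

$$(m_n/2)^n\ge2^{-k/2}\mathcal G_k(\lambda)(k\gamma_d)^q\sqrt{(2q-1)!!},$$

$$(\bar b_n/2)^n\ge2^{-k/2}\mathcal G_k(\lambda)(k\gamma_d)^q\sqrt{q!}.$$

Apply (11) with $\theta=\gamma_d/\gamma$ in the first line and $\theta=\gamma_d/(\sqrt2\gamma)$ in the second. Then let $d\to\infty$. ∎

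### B. Power-law mixed field Ising model

Now let $J_{ij}=J|i-j|^{-\alpha}$, with $J>0$ and $\alpha>1/2$. By positivity, the moments increase with $N$ to the path sums of the infinite chain. For $1/2<\alpha<1$ define

$$I_\alpha=2\int_0^\infty\ln\cosh(x^{-\alpha})\,dx,\qquad c_\alpha=\frac{(I_\alpha/\alpha)^\alpha}{1-\alpha}.$$

**Theorem 3.** *For any $g>0$ and $h\ge0$, there is $c>0$ such that $c\,m_n\le\bar b_n\le m_n$ for all $n$. Moreover,*

$$m_n\sim\begin{cases}c_\alpha J\,(2n/e)^{2-\alpha}/\ln n,&1/2<\alpha<1,\\[2pt]2J\,(2n/e)\ln n/\ln\ln n,&\alpha=1,\\[2pt]\omega_\alpha\,(2n/e),&\alpha>1,\end{cases}$$

*where $\omega_\alpha=\omega_\alpha(J,g,h)\in(0,\infty)$. Put $\Lambda_\infty=h+2J\zeta(\alpha)$. As $g\to0$, or as $\alpha\downarrow1$, with the other parameters fixed,*

$$\omega_\alpha\sim\frac{\Lambda_\infty}{\ln(\Lambda_\infty/g)}.\tag{14}$$

*Proof.* Write $\zeta_k=\sum_{l=1}^kl^{-\alpha}$ and $\xi=\sum_{j\in\mathbb Z\setminus\{0\}}|j|^{-\alpha}s_j$.

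**Step 1: the local field for $\alpha<1$.** We claim that

$$\|\xi\|_p\sim(I_\alpha/\alpha)^\alpha(p/e)^{1-\alpha}\qquad(p\to\infty).\tag{15}$$

Comparison with the integral gives

$$\psi(\tau):=\ln\mathbb Ee^{\tau\xi}=2\sum_{r\ge1}\ln\cosh(\tau r^{-\alpha})\sim I_\alpha\tau^{1/\alpha}.$$

Convexity then gives $\tau\psi'(\tau)\sim\psi(\tau)/\alpha$. Choose $\tau=(\alpha p/I_\alpha)^\alpha$, so that $\psi\sim\alpha p$, $\tau\psi'\sim p$ and $\tau=o(p)$.

The inequality $|\xi|^p\le(p/e\tau)^pe^{\tau|\xi|}$ yields $\|\xi\|_p\le(1+o(1))e^{\alpha-1}p/\tau$.

Under the measure tilted by $e^{\tau\xi}$, the variable $\xi$ has mean $\psi'$ and variance at most $2\zeta(2\alpha)$. Apply Chebyshev's inequality and undo the tilt. This gives

$$\Pr(|\xi-\psi'|\le C)\ge\tfrac12e^{\psi-\tau\psi'-C\tau}=e^{(\alpha-1)p+o(p)}.$$

Since $\psi'\sim p/\tau\to\infty$, the matching lower bound follows. This proves (15).

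**Step 2: upper bounds.** Let $J'$ contain the couplings of range at most $n$. We can take $\beta_1=2J\zeta_n$ and $\beta_2^2=2J^2n^{1-2\alpha}/(2\alpha-1)$. Admissible values of $\Lambda$ in Lemma 1 are

$$\Lambda_n=\begin{cases}h+J\|\xi\|_{2n},&\alpha<1,\\h+\beta_1+\sqrt{2n}\,\beta_2\sim2J\ln n,&\alpha=1,\\\Lambda_\infty,&\alpha>1.\end{cases}$$

In each case $\Gamma/\Lambda_n$ is bounded. For $\alpha\le1$, Eqs. (6) and (15) give the stated upper bounds on $m_n$. For $\alpha>1$, Eq. (5) gives $m_n=O(n)$.

**Step 3: growth weight.** For an integer $d\ge1$ take $S=\{0,d,\dots,(k-1)d\}$. Let $S_v$ consist of its odd multiples of $2^{v-1}d$. Then $A_v$ consists of the multiples of $2^vd$ in $S$.

For $j\in S_v$, the $l$-th nearest site of $A_v$ lies within distance $l2^vd$. Since $\zeta_l/l$ decreases with $l$,

$$\sum_{i\in A_v}J_{ij}\ge J(2^vd)^{-\alpha}\zeta_{\lceil k/2^v\rceil}\ge2^{-(1+\alpha)v}Jd^{-\alpha}\zeta_k .$$

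Equations (9) and (10) now give

$$G(S)\ge\mathcal G_k(\lambda),\qquad\lambda=4^{-3-\alpha}Jd^{-\alpha}\zeta_k.\tag{16}$$

**Step 4: lower bounds on the moments.** For $\alpha<1$ take $d=1$ and $k=\lfloor n/\ln\Lambda_n\rfloor$. A site at distance $r$ from $S$ has $J_{Sj}\ge kJ(r+k)^{-\alpha}$. The expectation in (7) is increasing in each of its nonnegative coefficients. It is therefore at least $(k\Lambda')^{2q}$, where

$$\Lambda'=J\Big\|\sum_{|j|>k}|j|^{-\alpha}s_j\Big\|_{2q}=J\|\xi\|_{2q}+O(k^{1-\alpha})\sim\Lambda_n .$$

Also $\ln\lambda\sim\ln\Lambda_n$. Equation (11) with $\theta=1$ then matches Step 2.

For $\alpha\ge1$ fix $d\ge2$. Restrict the expectation to the event that $s_j=1$ for all $j\notin S$ within distance $dk$ of $S$. This event has probability at least $2^{-3dk}$. By Jensen's inequality we may drop the remaining signs. Each $i\in S$ is coupled to the aligned spins with total strength at least $2J(\zeta_{dk}-d^{-\alpha}\zeta_k)$. Hence

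$$(m_n/2)^n\ge2^{-(3d+1)k/2}\mathcal G_k(\lambda)(k\Lambda')^q,\qquad\Lambda'=h+2J(1-1/d)\zeta_k.\tag{17}$$

For $\alpha=1$, apply (11) with $\theta=1-1/d$ and let $d\to\infty$. This again matches Step 2.

**Step 5: Lanczos coefficients.** For any $\alpha>1/2$ take $d=\lceil3+\ln\zeta_n\rceil$ and $k=\lceil n/d\rceil$. Then $0\le q\le(d-1)k$, so there is a set $R\subset[0,dk)\setminus S$ of $q$ sites.

For $j\in R$, the $l$-th nearest site of $S$ lies within distance $ld$. Thus $J_{Sj}\ge Jd^{-\alpha}\zeta_k\ge\lambda$. Keep only this $S$ and this $R$ in (8). The multinomial theorem gives $((k-1)!)^2q!\ge(n-1)!/3^{n-1}$, and so

$$\bar b_n\ge c\,n\,\lambda\,(g/\lambda)^{k/n}.$$

We have $\lambda\le J\zeta_n$, and $k/n\le2/d$ for large $n$. The last factor is therefore bounded below.

If $\alpha>1$, then $d$ is bounded and $\lambda\ge c$. If $\alpha<1$, then $\lambda\ge cn^{1-\alpha}/d$. If $\alpha=1$, then $\lambda\ge c\ln n/d$. In each case Step 2 shows that $\bar b_n\ge c\,m_n$ for large $n$. All the $b_n$ are then positive, so a smaller $c$ works for every $n$.

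**Step 6: existence of $\omega_\alpha$.** Let $\alpha>1$ and $p_n=4^{-n}\mu_{2n}$. Take closed paths $\pi,\pi'$ of lengths $2n,2n'$. They touch at most $2n$ and $2n'$ sites. So there are $r,r'\in[1,5nn']$ such that $\pi$ and the translate $\pi'+r$ touch disjoint sets of sites, and neither touches $r'$. Fix one such choice for each pair of paths.

Starting from $\mathcal O$, flip 0, make bond moves from 0 to $r$ and from 0 to $r'$, and flip 0 again. This reaches $|\emptyset,\{0,r,r'\})$. Now run $\pi$ and $\pi'+r$ in any interleaving, and then undo the first four moves. Every move is allowed, because a move depends only on the sites that it touches.

The resulting closed path determines $r$ through its second step. It also determines $\pi$, $\pi'$ and the interleaving, because the bonds in its middle part form disjoint clusters attached to 0 and to $r$. Therefore

$$p_{n+n'+4}\ge\big[gJ(5nn')^{-\alpha}\big]^4\binom{2n+2n'}{2n}p_n\,p_{n'} .$$

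Thus $z_n=\ln[p_{n-4}/(2n-8)!]$ satisfies $z_{n+n'}\ge z_n+z_{n'}-C\ln(n+n')$ for $n,n'\ge5$.

We use the theorem of de Bruijn and Erdős [14]. It states that $z_n/n$ has a limit, possibly $+\infty$, if $z_{n+n'}\ge z_n+z_{n'}-\varphi(n+n')$ whenever $n/2\le n'\le2n$, where $\varphi$ is positive and increasing with $\sum\varphi(n)/n^2<\infty$. Set $z_1=\dots=z_4=0$ and enlarge $C$ to cover the finitely many remaining pairs. The theorem and Stirling's formula show that $m_n/n$ converges. The limit is finite by Step 2 and positive by Step 5.

**Step 7: proof of (14).** For $\alpha>1$ we have $\Gamma\to2J\zeta(\alpha)\le\Lambda_\infty$. Letting $n\to\infty$ in (5) therefore gives the upper bound in (14).

For the lower bound, put $k=\lfloor xn\rfloor$ in (17), with $0<x<1/2$, and let $n\to\infty$:

$$\omega_\alpha\ge e\,x\,\Lambda'\Big(\frac{2^{-(3d+1)/2}\,g\lambda}{e^2\Lambda'^2}\Big)^x .$$

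Here $\zeta(\alpha)$ replaces $\zeta_k$ in $\lambda$ and $\Lambda'$. Choose $x=1/\ln(\Lambda_\infty/g)$. In either limit, $\lambda/\Lambda_\infty$ stays bounded below at fixed $d$. Hence $\omega_\alpha\ge(1-1/d-o(1))\Lambda_\infty/\ln(\Lambda_\infty/g)$. Let $d\to\infty$. ∎

## IV. Conclusions

### A. Discussion of results

**Lanczos sequence.** Theorems 2 and 3 make precise the conclusion of Ref. [7] that operator growth measures non-locality. The growth exponent is

$$\lim_{n\to\infty}\frac{\ln\bar b_n}{\ln n}=\begin{cases}3/2,&0\le\alpha\le1/2\ \text{(normalized)},\\2-\alpha,&1/2<\alpha\le1,\\1,&\alpha>1.\end{cases}$$

For $1/2<\alpha<1$ it determines $\alpha$. The form $\delta\,n/\ln n+c$ may describe a short chain, but it is not the asymptotic law for any finite $\alpha$, since $\bar b_n\ge cn$.

**Moments.** For $\alpha\le1$ the leading constant depends on neither $g$ nor $h$. The field values that make the local chain integrable and those that make it chaotic therefore give the same leading growth. For $\alpha>1$, linear growth is in line with the loss of complex-time analyticity found in Ref. [12]. Theorem 3 establishes a definite rate for this model, which diverges as $2J/[(\alpha-1)\ln\frac1{\alpha-1}]$ when $\alpha\downarrow1$.

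**Spectral tail and Krylov spreading.** For $\alpha\le1$ the spectral tail decays more slowly than any exponential (Appendix C). The exponential bound of Ref. [11] thus does not extend to couplings of one sign with $1/2<\alpha\le1$. Appendix C also shows that the exponentially small leading edge of the Krylov wave function reaches site $n$ in a time of order $n/m_n$. This time tends to zero exactly when $\alpha\le1$.

### B. Outlook

We control the geometric mean of the Lanczos coefficients, and pointwise asymptotics of $b_n$ remain open. A regular superlinear sequence would suggest that the K-complexity diverges in finite time [10], but our bounds do not prove this. We have not addressed the late-time plateau of finite chains or the XXZ model, both of which Ref. [7] also considers. The XXZ path sum has signs [4], so its lower bound needs a different method.

## Appendix A: Path estimates

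### 1. Proof of Lemma 1

Consider closed paths of length $2n$ that flip a set $S$ of $k$ sites, using $r$ flips in all. Each site is flipped an even number of times, so $r\ge2k$ and $k\le n$. Fix the following data:

- the set $S$ and its entry and exit trees;
- the times of the $2k-2$ tree bonds, in at most $(2n)^{2k-2}$ ways;
- the times and sites of the flips, in at most $\binom{2n}{r}k^r$ ways.

These data fix the active set at every time. Allow arbitrary field and bond moves at the other $2n-r-2k+2$ times. The total weight is then at most $\mathbb E[s_0F]$. Here $F$ is obtained from $s_0$ by applying, in the prescribed order, the maps $g\Delta_i$, the multiplications by $J_{ij}s_is_j$ for tree bonds, and the multiplications by $E_A$.

Deleting terms from a sum of random signs does not increase its $L^{2n}$ norm. Hence $\|E_A\|_{2n}\le k\Lambda$ for $A\subset S$. After $l$ multiplications by functions $E_A$, measure the current function in $L^{2n/l}$. By Hölder's inequality, each such multiplication costs at most $k\Lambda$. The maps $\Delta_i$ and the multiplications by signs are contractions.

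Since $l\le2n$, the final norm controls $\|F\|_1$. Let $\mathcal T(S)$ be the sum of $\prod J_{ij}$ over spanning trees of $S$. We obtain

$$\frac{\mu_{2n}}{4^n}\le\sum_{k=1}^n(k\Lambda)^{2n}\Big(\frac{2n}{k\Lambda}\Big)^{2k-2}\Big[\sum_{S}\mathcal T(S)^2\Big]\sum_{r\ge2k}\binom{2n}{r}\Big(\frac g\Lambda\Big)^r.\tag{A1}$$

To bound the tree sum, put $w_{ij}=J'_{ij}+\beta_2/\sqrt n$. Cauchy–Schwarz gives

$$\mathcal T(S)^2\le\Big(\sum_{\rm trees}\prod w_{ij}\Big)\Big(\sum_{\rm trees}\prod\frac{J_{ij}^2}{w_{ij}}\Big).$$

Let each vertex other than 0 choose its parent freely in $S$. This bounds the first factor by $(\beta_1+k\beta_2/\sqrt n)^{k-1}\le\Gamma^{k-1}$.

For the second factor, Cauchy–Schwarz gives $J_{ij}^2/w_{ij}\le J'_{ij}+\sqrt n\,(J''_{ij})^2/\beta_2$. The row sums of this matrix are at most $\Gamma$. There are $k^{k-2}$ labelled trees, and each set $S$ has $(k-1)!$ labellings with the root fixed at 0. Summing over vertex positions from the leaves inward gives

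$$\sum_S\mathcal T(S)^2\le\frac{k^{k-2}}{(k-1)!}\,\Gamma^{2k-2}\le(e\Gamma^2)^{k-1}.$$

Finally, $\binom{2n}{r}\le\binom{2n}{2k}\binom{2n-2k}{r-2k}$. The sum over $r$ in (A1) is therefore at most $(eng/k\Lambda)^{2k}(1+g/\Lambda)^{2n}$. With $x=k/n$, and using $\rho/x\ge1$, the $k$-th term of (A1) is at most

$$[k(\Lambda+g)]^{2n}\Big(\frac{e\rho g}{x^2\Lambda}\Big)^{2k}.$$

There are $n$ terms, so (5) follows. ∎

### 2. Proof of Lemma 2

The growth paths for $S$ end in the sector $A=S$, with $B\subset S$. Their sum is a function $F_S$ of the signs in $S$. It has nonnegative coefficients and equals $G(S)$ when all those signs are $+1$.

Follow these paths by $q$ field or bond moves. Coefficient by coefficient, the component of $M^n\mathcal O$ in sector $S$ dominates $E_S^qF_S$. Hence

$$\|M^n\mathcal O\|^2\ge\sum_S\mathbb E[E_S^{2q}F_S^2].$$

Restrict to the event that all signs in $S$ are $+1$, which has probability $2^{-k}$. This gives (7).

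For (8) we keep only the strings of maximal size, a strategy used by Bouch [3] (see also Ref. [5]). Define the *depth* of $|A,B)$ as $|A|+|A\cup B|-1$. The seed has depth 0, and a move raises the depth by at most 1. The depth-$n$ component of $P(\pm2M)\mathcal O$ therefore equals that of $(\pm2M)^n\mathcal O$, whatever the lower coefficients of $P$ are.

Follow a growth path for $S$ by one bond move to each site of a set $R$, in any order, where $|R|=q$ and $R\cap S=\emptyset$. These paths reach depth $2k-1+q=n$ and contribute

$$q!\,F_S\prod_{j\in R}\Big(s_j\sum_{i\in S}J_{ij}s_i\Big).$$

Different pairs $(S,R)$ give orthogonal vectors. Restricting again to the event that all signs in $S$ are $+1$ gives (8). ∎

## Appendix B: Proof of Theorem 1

**Upper bound.** In the local chain the flipped set $S$ is an interval containing 0, say of $k+1$ sites. For each of its $k$ nonzero sites, mark the entry bond, the first flip, the last flip and the exit bond. These $4k$ steps are distinct.

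The entry bonds and first flips to the right of 0 occur in a forced order, and so do those to the left. The same holds for the last flips and exit bonds. Given $S$, the marked steps are thus fixed by choosing their times and assigning each time to one of four lists. There are at most $\binom{2n}{4k}4^{4k}$ choices.

Each marked move is an operator of norm at most $\max(J,g)$. Every unmarked move occurs in the matrix $M$ of the open chain obtained by extending $S$ by one site at each end. That matrix has norm $W_{k+3}/2$. Hence

$$\mu_{2n}\le\sum_{0\le k\le n/2}(k+1)\binom{2n}{4k}\big(8\max(J,g)\big)^{4k}\,W_{k+3}^{\,2n-4k}.$$

Use $W_{k+3}\le W(k+C)$ and $\binom{2n}{4k}\le(en/2k)^{4k}$. This gives

$$m_n\le(1+o(1))\max_k\ W(k+C)\,(Cn/k^2)^{2k/n},$$

where the last factor is read as 1 at $k=0$.

That factor is always at most $e^{O(n^{-1/2})}$, so the range $k\le n/\ln^2n$ contributes $O(n/\ln^2n)$. Fix $0<\eta<1$. For larger $k$ and large $n$ we have $Cn/k^2\le n^{-1+\eta}$, and

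$$k\,n^{-2(1-\eta)k/n}\le\frac{n}{2e(1-\eta)\ln n}.$$

Letting $\eta\to0$ proves the upper bound.

**Lower bound.** We use the initial growth of Ref. [4]. We then replace its single-site field moves by the full dynamics of long blocks.

Alternating flips and bond moves take $\mathcal O$ to $|\{0,\dots,k-1\},\{k\})$ in $2k$ steps, with weight $(gJ)^k$. Let $k$ be a multiple of a fixed $\ell$, and divide the active sites into blocks of length $\ell$. In the remaining steps keep only moves inside blocks.

On a block $D$, let $\psi_-$ and $\psi_+$ be the lowest and highest eigenstates of $H'$. By the Perron–Frobenius theorem both are nondegenerate. Moreover $\psi_-$ and $\prod_D\sigma^z\,\psi_+$ can be chosen with strictly positive entries in the $\sigma^z$ basis. The block matrix $M_D$ therefore has the simple top eigenvalue $W_\ell/2$, with eigenvector $|\psi_+\rangle\langle\psi_-|$. Its overlap with $|D,D)$ is proportional to

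$$\langle\psi_+|\prod_D\sigma^z\prod_D\sigma^x|\psi_-\rangle>0 .$$

Since $M_D$ is symmetric and nonnegative, its top eigenvector is nonnegative. The eigenvalue equation spreads strict positivity along allowed moves. For $h>0$, field moves connect $|D,D)$ to $|D,\emptyset)$. So the normalized eigenvector has an overlap $a_\ell>0$ with $|D,\emptyset)$.

Project onto the product of these eigenvectors over the $k/\ell$ blocks. This gives

$$\|M^n\mathcal O\|\ge(gJ)^k\,a_\ell^{k/\ell}\Big(\frac{kW_\ell}{2\ell}\Big)^{n-2k}.$$

Take $k\sim n/(2\ln n)$, so that $k^{-2k/n}\to1/e$. Then $m_n\ge(1-o(1))(W_\ell/\ell)\,n/(2e\ln n)$. Let $\ell\to\infty$. ∎

## Appendix C: Other probes: spectral tail and Krylov wave function

### 1. Spectral tail

Each function $f$ in the table satisfies $f(ux)/f(x)\to u^a$ as $x\to\infty$, with $a=1$, $2-\alpha$ or $3/2$.

**Corollary 1.** *In the settings of Theorems 1–3, $-\ln\nu(|\omega|>f(x))\sim ax$.*

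Inverting $f$ gives the last column of the table.

*Proof.* This is the standard tilting argument of large deviation theory. Since $L^p(\nu)$ norms increase with $p$, Eq. (1) extends to $\|\omega\|_{L^p(\nu)}\sim f(p/e)$ for real $p\to\infty$. Put $Y=|\omega|/f(x)$. For every $u>0$,

$$\frac1x\ln\int Y^{ux}d\nu\to\chi(u)=au(\ln u-1).$$

Markov's inequality at $u=1$ gives $\nu(Y>1)\le e^{-ax+o(x)}$.

For the converse, consider the probability measure proportional to $Y^xd\nu$. Since $\chi'(1)=0$, Markov's inequality with $u$ slightly above and slightly below 1 shows that $Y\to1$ in probability under this measure. For each small $\eta>0$ it follows that

$$\nu(Y>1-\eta)\ge\tfrac12(1+\eta)^{-x}e^{-ax+o(x)}.$$

Apply this at $x'=(1+O(\eta))x$, chosen so that $(1-\eta)f(x')\ge f(x)$. Then let $\eta\to0$. ∎

### 2. Krylov wave function

**Corollary 2.** *In the settings of Theorems 2 and 3, for all $n\ge1$ and $t>0$,*

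$$c\,\min\Big(1,\frac{t\,m_n}{n}\Big)\le\max_{0\le t'\le t}|\phi_n(t')|^{1/n}\le e\,\min\Big(1,\frac{t\,m_n}{n}\Big).$$

*Proof.* Put $y=tm_n/n$. Orthogonality gives $\phi_n^{(j)}(0)=0$ for $j<n$, and $|\phi_n^{(n)}(0)|=\bar b_n^{\,n}$. Cauchy–Schwarz gives $|\phi_n|\le1$ and $|\phi_n^{(j)}|\le m_j^{\,j}$ on the real line. Taylor's theorem then gives the upper bound.

Let $Q$ be the Taylor polynomial of $\phi_n$ of degree $2n-1$. Theorems 2 and 3 give $m_{2n}\le Cm_n$, so $|\phi_n-Q|\le(C_1y)^{2n}$ on $[-t,t]$. They also give $\bar b_n\ge c\,m_n$, so the coefficient of $z^n$ in $Q(tz)$ has modulus at least $(c_1y)^n$.

By Bernstein's ellipse inequality, a polynomial of degree at most $2n$ is bounded on the unit disc by $(1+\sqrt2)^{2n}<6^n$ times its maximum on $[-1,1]$. Cauchy's estimate and $|\phi_n(-t)|=|\phi_n(t)|$ therefore give

$$\max_{0\le t'\le t}|\phi_n(t')|\ge(c_1y/6)^n-(C_1y)^{2n}.$$

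The right side is at least $(c_1y/12)^n$ when $y\le c_1/(12C_1^2)$. The bound for larger $y$ follows because the maximum is nondecreasing in $t$. ∎
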